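\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat S}
\newcommand{\oC}{\overline C}
\newcommand{\Sl}{\overline{\mathcal W}{}^\lambda_\mu}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}

\title[Twisted Yangians and normalized $\imath$slices]
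{Truncated shifted twisted Yangians and the normalization of affine Grassmannian $\imath$slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu, Wang and Weekes conjectured that a truncated shifted twisted Yangian quantizes a distinguished component of an affine Grassmannian $\imath$slice, the fixed locus of an involution on a generalized slice. We determine the classical limit in all split types $\mathsf{ADE}$: it is the \emph{normalization} of that component. The predicted classical limit is therefore correct exactly when the component is normal. We prove normality for a large class of $\imath$slices, and show that the conjecture fails in general. We also describe the normalization by explicit conditions in codimension one and construct a basis of dressed monopole operators. The proofs rest on the study of extreme components in a grading which the twisted Yangian does not inherit.
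\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Three descriptions of a slice}

Let $\mathfrak g$ be a simple Lie algebra of type $\mathsf{ADE}$. To coweights $\lambda\geq\mu$, with $\lambda$ dominant, one attaches the generalized affine Grassmannian slice $\Sl$. This Poisson variety is also the Coulomb branch of a quiver gauge theory \cite{BFN19}. Finally, it is the classical limit of a truncated shifted Yangian, that is, of the image of a shifted Yangian in a ring of difference operators \cite{KWWY,BFN19,We}.

\subsection{The twisted picture}

Drinfeld presentations for coideal subalgebras have led to a version of this theory for symmetric pairs. The works closest to ours are the following.
\begin{enumerate}[label=\roman*)]
\item Lu, Wang and Weekes \cite{LWW1} defined shifted twisted Yangians ${}^\imath\mathcal Y_\mu$, and $\imath$GKLO homomorphisms $\Phi$ from them to rings of difference operators.
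\item In \cite{LWW2} they introduced the $\imath$slice, the fixed locus of a Poisson involution on $\Sl$. They showed that the image of $\gr\Phi$ is the coordinate ring of an irreducible component $\oC$ of the $\imath$slice.
\item In type $\mathsf{AI}$, certain truncations are finite $W$-algebras of classical type \cite{LPTTW,LWW1}, and truncations are related to symmetric quotients of slices in \cite{BPT}.
\item Homomorphisms from shifted twisted Yangians to quantized Coulomb branches were constructed in \cite{SSX1,Wa}. Quantized Coulomb branches of orthosymplectic quivers are the subject of \cite{SSX2}.
\end{enumerate}

Let $Y$ be the image of $\Phi$, with the flavour parameters set to zero. It has a quotient filtration, coming from ${}^\imath\mathcal Y_\mu$, and a subspace filtration, coming from the difference operators. Denote the associated graded algebras by $\gr'Y$ and $\gr Y$. By ii), there are natural maps
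\begin{equation}\label{eq:maps}
\gr'Y\twoheadrightarrow\C[\oC]\hookrightarrow\gr Y.
\end{equation}
Lu, Wang and Weekes conjecture that $Y$ quantizes $\oC$, the issue being whether the two filtrations agree \cite[\S1.4]{LWW2}. They also conjecture that the normalization of a top-dimensional component of the $\imath$slice is an orthosymplectic Coulomb branch \cite[Conjecture E]{LWW2}. This leads to the question we answer:

\emph{What is $\gr Y$, and what is the normalization of $\oC$?}

\subsection{A grading which is not inherited}

Our method comes from Prze\'zdziecki's comparison of Drinfeld presentations \cite{Prz}. He studies a split affine coideal subalgebra through the Drinfeld grading of the ambient quantum loop algebra, although the subalgebra is not graded. The extreme components of its generators turn out to be ordinary Drinfeld generators and folded Cartan currents \cite[\S4]{Prz}. Moreover, by an argument credited there to Kolb, leading terms occur in opposite pairs, so that no nonzero element lies in the positive half \cite[proof of Theorem 7.5]{Prz}.

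We apply this idea to difference operators, which are graded by the lattice of shifts. Neither $Y$ nor $\C[\oC]$ is a graded subalgebra. However, the outermost components of a product of generators of $Y$ are computed by the relations of one half of an ordinary Yangian. Likewise, the outermost components of a restricted monopole operator again form a monopole operator. This bounds both algebras from below. The distance between opposite extreme components controls their poles, and this gives the matching bound from above.

\subsection{The main results}

We work in split type, with $\mu$ even, and under the parity condition required to define $\Phi$. The notation is explained in \S\ref{sec:tsty}--\ref{sec:codim}. In brief, $\Lambda$ is the lattice of shifts, $P$ is the ring of polynomials on $\Lambda\otimes\C$, and $\Gamma\subset P$ is the Gelfand--Tsetlin subalgebra of $Y$. Further, $G$ is an explicit group of signed permutations, and $\Delta$ is the piecewise linear function \eqref{eq:ordm}.

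\subsubsection{The normalization theorem}

In \S\ref{sec:B} we define a ring $\cB$ of Laurent polynomials by imposing one explicit condition along each hyperplane.

\begin{thm}\label{thm:A}
The normalization of $\C[\oC]$ is $\cB^G$. It is a free $\Gamma$-module, isomorphic to $\bigoplus_{\nu\in\Lambda/G}P^{G_\nu}$, where the degrees in the summand labelled by $\nu$ are raised by $\Delta(\nu)$.
\end{thm}

Thus, when $\Delta$ is positive on $\Lambda\setminus\{0\}$, the Hilbert series of the normalization is given by a monopole formula in the sense of \cite{CHZ14}.

\subsubsection{The quantization theorem}

\begin{thm}\label{thm:B}
The algebra $\gr Y$ is the normalization of $\C[\oC]$. Moreover, $Y$ is a simple algebra, and it is free as a left $\Gamma$-module.
\end{thm}

Write $\lambda-\mu=\sum_iv_i\alpha_i^\vee$.

\begin{cor}\label{cor:C}
We have $\gr Y=\C[\oC]$ if and only if $\oC$ is normal. Furthermore:
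\begin{enumerate}
\item If $\oC$ is normal and $\mu$ is dominant, then the two filtrations on $Y$ agree.
\item If $\oC$ is not normal, then they differ, and neither map in \eqref{eq:maps} is an isomorphism.
\item The variety $\oC$ is normal if $\langle\lambda,\alpha_i\rangle>0$ whenever $v_i$ is odd. This includes the case where all $v_i$ are even.
\item It is not normal in type $\mathsf D_5$ for $\lambda=\varpi_1^\vee+\varpi_3^\vee$ and $\mu=2\varpi_2^\vee-2\varpi_1^\vee$.
\end{enumerate}
\end{cor}

The example in (4) has no flavour parameters, so the failure of the conjecture is not caused by specializing them.

\subsubsection{Outline of the argument}

We first adjoin certain Pfaffians to $Y$, and determine the classical limit of the enlarged algebra $\cA$ by comparing the two bounds. We then recover $Y$ as $\cA^G$.

Several known techniques enter. Reduction to codimension one and the filtration by coweights come from \cite[\S5--6]{BFN18}. Changing the polarization with the reflection is in the spirit of Teleman's Weyl descent \cite{Te}; compare also \cite{SSX2}. The ordering argument in Proposition \ref{pro:lower} follows Weekes's treatment of the untwisted case \cite{We}. Operators preserving invariant functions, and the passage to regular weights in Lemma \ref{lem:out}, are familiar from the theory of Galois orders \cite{Ha,Web}.

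\subsection{Coulomb branches and remaining questions}

Suppose that the parity of $v_i$ alternates along the Dynkin diagram, of rank at least two. Then the group $W$ and the multiset $\mathsf M$ of \S\ref{sec:tsty} are the Weyl group and the matter weights of a quiver gauge theory with gauge group
\[
\textstyle\prod_{v_i\text{ odd}}\mathrm{Sp}(v_i-1)\times\prod_{v_j\text{ even}}\mathrm{SO}(v_j).
\]
The conditions defining $\cB^W$ are modelled on the abelianized description of its Coulomb branch \cite{BFN18,Te,BF}. Read in this way, our theorems are an abelianized form of \cite[Conjecture E]{LWW2}, with a correction by the $2$-group $G/W$. Such corrections have been observed in physics \cite{CHZ17}. We do not compare $\cB^W$ with the sheaf-theoretic construction of \cite{BDFRT}, and so do not claim that conjecture in its original form. The non-split quasi-split types are not treated either.

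\subsection{Organization}

Section \ref{sec:tsty} collects what we need from \cite{LWW1,LWW2}. Section \ref{sec:codim} introduces $\cB$ and contains the commutative estimates. In Section \ref{sec:basis} we construct the monopole basis and prove Theorem \ref{thm:A}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:pf}.

\section{Truncated shifted twisted Yangians}\label{sec:tsty}

\subsection{Combinatorial data}

Let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix, and write $i\sim j$ if $c_{ij}=-1$. Put $\ell_i=\langle\lambda,\alpha_i\rangle$, $\mu_i=\langle\mu,\alpha_i\rangle$ and $n_i=\lfloor v_i/2\rfloor$. Call $i$ \emph{odd} if $v_i$ is odd. As in \cite{LWW1}, we assume that all $\mu_i$ are even and that no two odd nodes are adjacent. Then $\ell_i$ has the parity of the number of odd neighbours of $i$.

A node has \emph{type} $\mathsf C$ if it is odd, type $\mathsf D$ if it has an odd neighbour, and type $\mathsf B$ otherwise. Put $k_i=1$ if $i$ has three odd neighbours, and $k_i=0$ otherwise.

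Let $S_i=\{(i,r)\mid 1\le|r|\le n_i\}$ and $S=\bigsqcup S_i$. For $a=(i,r)$, put $\bar a=(i,-r)$. Let $\Lambda$ be the lattice generated by $e_a$ $(a\in S)$ subject to $e_{\bar a}=-e_a$, with its standard Euclidean norm. Let $w_a=-w_{\bar a}$ be the dual coordinates, and write $\nu_a=w_a(\nu)$ and $u_a=w_a+\hf$.

For odd $i$ we add one more index $o_i$, with $e_{o_i}=0$ and $w_{o_i}=u_{o_i}=0$. The resulting sets are denoted by $\hS_i$ and $\hS$, so that $|\hS_i|=v_i$. For $a\in\hS_i$ and $b\in\hS_j$, put $c_{ab}=c_{ij}$. Fix a total order on $\hS$ in which each $\hS_i$ is an interval.

The flavour parameters are $z_{i,s}$, with $1\le s\le\lfloor\ell_i/2\rfloor$. In the \emph{generic case} they are indeterminates and $P=\C[w,z]$. In the \emph{special case} they are zero and $P=\C[w]$. The results in the introduction concern the special case. Unless a case is specified, the statements below apply to both.

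Let $\WW$ be the group of permutations of $S$ which preserve each $S_i$ and commute with $a\mapsto\bar a$. Put $L=\Frac P$ and $\Gamma=P^\WW$. Let $\I_D$ be the set of nodes $j$ of type $\mathsf D$ with $n_j>0$. For $J\subset\I_D$, set
\[
\textstyle\Pf_j=w_{j,1}\cdots w_{j,n_j},\qquad\Pf_J=\prod_{j\in J}\Pf_j.
\]
Let $\sgn_J$ be the character by which $\WW$ acts on $\Pf_J$, and let $W$ be the common kernel of these characters.

\subsection{The $\imath$GKLO homomorphism}

Let $\cD=\bigoplus_{\nu\in\Lambda}LT^\nu$ be the ring of difference operators, where $T^\nu f=\tau_\nu(f)T^\nu$ and $\tau_\nu f(w)=f(w+\nu)$. We write $E_\nu$ for the \emph{component} of $E$ in $LT^\nu$. The \emph{support} of $E$ is the set of $\nu$ with $E_\nu\neq0$. Put
\[
Q_i(u)=u^{2k_i}\prod_s(u^2-z_{i,s}^2)\prod_{j\sim i}\prod_{b\in S_j}(u-w_b),
\]
and define $\varkappa_i$ and $d_i$ according to the type of $i$:
\[
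\begin{array}{c|ccc}
&\mathsf B&\mathsf C&\mathsf D\\\hline
\varkappa_i(u)&1&u^{-2}&u^2-\frac14\\
d_i(w)&2w&w(2w+1)&2
\end{array}
\]
For $a\in S_i$, let $D_a=d_i(w_a)\prod_{b\in S_i\setminus\{a,\bar a\}}(w_a-w_b)$.

The algebra ${}^\imath\mathcal Y_\mu$ is generated by elements $B_i^{(r)}$ $(r\geq1)$ and by the coefficients of even series $H_i(u)=\sum_rH_i^{(r)}u^{-r}$. We only use one of its defining relations:
\begin{equation}\label{eq:BB}
[B_i^{(r+1)},B_j^{(s)}]-[B_i^{(r)},B_j^{(s+1)}]=\tfrac{c_{ij}}2[B_i^{(r)},B_j^{(s)}]_++2\delta_{ij}(-1)^rH_i^{(r+s)}.
\end{equation}
In our notation, the homomorphism $\Phi\colon{}^\imath\mathcal Y_\mu\to\cD$ of \cite[Theorem B and \S3]{LWW1} has the form
\begin{equation}\label{eq:Phi}
\Phi(H_i(u))=\frac{\varkappa_i(u)Q_i(u)}{\prod_{a\in S_i}(u^2-u_a^2)},\qquad
A_{i,k}:=(-1)^k\Phi(B_i^{(k+1)})=\sum_{a\in\hS_i}u_a^k\,\xi_a,
\end{equation}
with $\xi_a\in LT^{e_a}$.

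We need only the relations among the $\xi_a$. For $a,b\in S$ with $b\ne a,\bar a$, the component of \eqref{eq:BB} at $e_a+e_b$ gives
\begin{equation}\label{eq:xi1}
(w_a-w_b+\tfrac{c_{ab}}2)\,\xi_a\xi_b=(w_a-w_b-\tfrac{c_{ab}}2)\,\xi_b\xi_a.
\end{equation}
The component at $0$ says that, up to a polynomial in $u$,
\[
\Phi(H_i(u))=\sum_{a\in S_i}\frac{(2u_a+1)\,\xi_a\xi_{\bar a}}{u^2-u_a^2}+\frac{\xi_{o_i}^2}{u^2},
\]
where the last term occurs only for odd $i$. Comparing with \eqref{eq:Phi}, we find
\begin{equation}\label{eq:xi2}
\xi_a\xi_{\bar a}=\pm\frac{Q_i(u_a)}{D_a\,\tau_{e_a}(D_{\bar a})},\qquad
\xi_{o_i}=\frac{\pi_i}{\prod_{a\in S_i}u_a},\qquad\pi_i^2=Q_i(0).
\end{equation}
The sign is negative exactly in type $\mathsf B$. Note that $\pi_i$ is a nonzero scalar times $\prod_sz_{i,s}\prod_{j\sim i}\Pf_j$.

Relation \eqref{eq:xi1} and the first relation in \eqref{eq:xi2}, together with $\xi_af=\tau_{e_a}(f)\xi_a$, present $\cD$ over $L$. Hence $\WW$ acts on $\cD$ by permuting the $w_a$ and the $\xi_a$ $(a\in S)$. We define
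\[
G=\{g\in\WW\mid g\pi_i=\pi_i\text{ for all odd }i\},\qquad W\subset G\subset\WW.
\]

Let $Y$ be the algebra generated by the image of $\Phi$ and the $z_{i,s}$. The coefficient of $u^{-2n}$ in $\log(u^{-\mu_i}\Phi(H_i(u)))$ equals $\frac1{2n}\sum_jc_{ij}\sum_{b\in S_j}w_b^{2n}$, up to lower power sums and a polynomial in $z$. Since the Cartan matrix is invertible, $Y$ is generated by $\Gamma$ and the $A_{i,k}$. In particular, $Y\subset\cD^G$. If $i$ is odd and $\prod_{a\in S_i}(u-u_a)=\sum_k\gamma_ku^k$, then $\gamma_k\in\Gamma$ and
\begin{equation}\label{eq:pi}
\textstyle\pi_i=\sum_k\gamma_kA_{i,k}\in Y.
\end{equation}
Let $\cA\subset\cD^W$ be the algebra generated by $Y$ and the $\Pf_j$ $(j\in\I_D)$. It is stable under $G$.

\subsection{Polarizations}

Let $\mathsf M$ be the multiset of linear forms consisting of
\begin{itemize}
\item $w_a-w_b$, for $a<b$ in $S$ with $c_{ab}=-1$;
\item $w_a\pm z_{i,s}$ and $2k_i$ copies of $w_a$, for $i\in\I$ and $a\in S_i$.
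\end{itemize}
It is stable under $\WW$ and under negation. For a linear form $\chi$, write $\chi(\nu)=\tau_\nu\chi-\chi$. Then $Q_i(u_a)$ is the product of the $\chi+\hf$ over all $\chi\in\mathsf M$ with $\chi(e_a)=1$. A \emph{polarization} is a decomposition $\mathsf M=\mathsf N\sqcup-\mathsf N$.

\begin{lem}\label{lem:gauge}
Given a polarization, the generators $T^\nu$ of $\cD$ can be chosen so that
\begin{equation}\label{eq:gauge}
\xi_a=\epsilon_a\frac{N_a}{D_a}T^{e_a},\qquad N_a=\prod_{\chi\in\mathsf N,\ \chi(e_a)=1}(\chi+\hf)\qquad(a\in S).
\end{equation}
Here $\epsilon_a=\epsilon_{\bar a}$ is either square root of a sign which depends only on $\deg N_a$ and the type of the node.
\end{lem}

\begin{proof}
It suffices to check that the right-hand sides satisfy the relations presenting $\cD$. In their product for a pair $a,b$, the only factors which depend on the order come from $\pm(w_a-w_b)$. These forms occur in $D_a$ and $D_b$ if $c_{ab}=2$, and in exactly one of $N_a,N_b$ if $c_{ab}=-1$. This gives \eqref{eq:xi1}. Next, $N_a\tau_{e_a}(N_{\bar a})=(-1)^{\deg N_{\bar a}}Q_i(u_a)$, and $\deg N_a+\deg N_{\bar a}$ is even. This gives \eqref{eq:xi2}.
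\end{proof}

We refer to \eqref{eq:gauge} as the \emph{gauge} of $\mathsf N$.

\subsection{The classical limit}\label{sec:cl}

Filter $\cD$ by the degree of rational functions, with $\deg\xi_a=\hf\deg(\xi_a\xi_{\bar a})=\hf\mu_i+1$ for $a\in S_i$. Write $\sigma(E)$ for the symbol of $E$, and put $x_a=\sigma(\xi_a)$. Then $\gr\cD$ is a subring of the commutative $\Lambda$-graded $L$-algebra $\cT$ generated by the $x_a$, in which
\begin{equation}\label{eq:xx}
x_ax_{\bar a}=\pm\frac{Q_i(w_a)}{\sigma(D_aD_{\bar a})},\qquad x_{o_i}=\frac{\pi_i}{\prod_{a\in S_i}w_a}.
\end{equation}
It is a Laurent polynomial ring over $L$. For $K\subset\hS$, put
\[
e_K=\sum_{a\in K}e_a,\qquad M_K=\prod_{a\in K}x_a\prod_{a<b\text{ in }K}(w_a-w_b)^{c_{ab}}.
\]
A polynomial in $(w_a)_{a\in K}$ is called \emph{symmetric} if it is symmetric in the variables of each node. Let $R\subset\cT^G$ be the $\Gamma$-algebra generated by the sums
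\begin{equation}\label{eq:FMO}
\sum_{K\subset\hS,\ |K\cap\hS_i|=r_i\ \forall i}f(w_K)\,M_K\qquad(0\le r_i\le v_i,\ f\text{ symmetric}).
\end{equation}

We use the following two facts.
\begin{enumerate}[label=(\alph*)]
\item The slice $\Sl$ carries the GKLO functions: monic polynomials $\mathsf a_i(u)$ of degree $v_i$, and series $\mathsf e_i(u)$, $\mathsf f_i(u)$ and $\mathsf h_i(u)=u^{\ell_i}\mathsf a_i(u)^{-2}\prod_{j\sim i}\mathsf a_j(u)$. Where the roots $w_a$ of the $\mathsf a_i$ at equal or adjacent nodes are distinct, write $\mathsf e_i(u)=\sum_ax_a/(u-w_a)$. Then the expressions \eqref{eq:FMO} extend to regular functions on $\Sl$, the positive fundamental monopole operators. Together with the negative ones, defined using $\mathsf f_i$, and the coefficients of the $\mathsf a_i$, they generate $\C[\Sl]$ \cite{BFN19,We}, \cite[\S2.2]{MW}.
\item In the special case, $\gr\Phi$ is the pull-back along a dominant map to $\oC$. The symbols of $H_i(u)$ and $\sum_rB_i^{(r)}u^{-r}$ are the restrictions of $\mathsf h_i$ and $\mathsf e_i$, up to nonzero scalars and $u\mapsto-u$ \cite[Theorems B and C]{LWW2}.
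\end{enumerate}
By \eqref{eq:Phi}, $\mathsf a_i(u)$ pulls back to $\prod_{a\in\hS_i}(u-w_a)$. The involution interchanges $\mathsf e_i(u)$ and $\mathsf f_i(-u)$ up to sign, so the negative monopole operators restrict to multiples of positive ones. Therefore
\begin{equation}\label{eq:R}
\C[\oC]=\operatorname{im}(\gr\Phi)=R\qquad\text{in the special case.}
\end{equation}

\section{Conditions in codimension one}\label{sec:codim}

\subsection{The ring $\cB$}\label{sec:B}

Let $p\in P$ be irreducible. Extend the valuation $\ord_p$ to $\cT$ by setting $\ord_p(x_a)=\hf\ord_p(x_ax_{\bar a})$ for $a\in S$, and taking the minimum over components. By \eqref{eq:xx}, we have $\ord_p(x_c)=\kappa_p|p(e_c)|$ for all $c\in S$, where:
\begin{itemize}
\item $\kappa_p=-c_{ab}/2$ if $p=w_a-w_b$, with $a,b\in S$ and $b\neq a,\bar a$;
\item $\kappa_p=1/2$ if $p=w_a-z_{i,s}$, with $a\in S_i$, in the generic case;
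\item if $p=w_a$ with $a\in S_i$, then $\kappa_p=-1,-2,k_i$ in types $\mathsf B,\mathsf C,\mathsf D$ in the generic case, and $\kappa_p$ is larger by $\lfloor\ell_i/2\rfloor$ in the special case.
\end{itemize}
For primes not proportional to these we put $\kappa_p=0$, and read $\kappa_pp(\nu)$ as $0$. If $i$ is odd, $a\in S_i$ and $\kappa_{w_a}\ne-2$, then $x_{o_i}=0$.

For $\nu\in\Lambda$, put $K_k(\nu)=\{a\in S\mid\nu_a\geq k\}$ and $m_\nu=\prod_{k\geq1}M_{K_k(\nu)}$. This element has support $\{\nu\}$, and $g(m_\nu)=m_{g\nu}$ for $g\in\WW$. If $K\cap\bar K=\varnothing$, then $\ord_p(M_K)=\kappa_p|p(e_K)|$. No two of the numbers $p(e_{K_k(\nu)})$ have opposite signs. Hence
\begin{equation}\label{eq:ordm}
\ord_p(m_\nu)=\kappa_p|p(\nu)|,\qquad\deg m_\nu=\Delta(\nu):=\textstyle\sum_p\kappa_p|p(\nu)|,
\end{equation}
where the sum runs over the listed primes up to sign.

If $\kappa_p\geq0$, define
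\[
\textstyle\cB_p=\bigoplus_\nu P_{(p)}m_\nu=\{F\in\cT\mid\ord_p(F_\nu)\geq\pm\kappa_pp(\nu)\text{ for all $\nu$ and both signs}\}.
\]
This is the intersection of $\cT$ with two valuation rings, so it is normal.

If $\kappa_p<0$, then $\cT_p=\{F\mid\ord_pF\geq0\}$ is a Laurent polynomial ring over $P_{(p)}$. Define a unit $t_p$ of $\cT_p$ and a ring $\cB_p$ by
\[
t_p=\begin{cases}-x_a/x_b&p=w_a-w_b,\\-x_a/x_{\bar a}&p=w_a,\ \kappa_p=-1,\\-2x_a/x_{o_i}&p=w_a,\ \kappa_p=-2,\end{cases}
\qquad\cB_p=\cT_p\Big[\frac{t_p-1}p\Big].
\]
By \eqref{eq:xx}, in the first and third cases respectively,
\begin{equation}\label{eq:cong}
x_ax_{\bar a}/(x_bx_{\bar b})\equiv1\bmod p,\qquad4x_ax_{\bar a}/x_{o_i}^2\equiv1\bmod p^2.
\end{equation}
So $\cB_p$ does not depend on the way $\pm p$ is written. It is smooth over $P_{(p)}$, and hence normal. Let $\{\alpha^\vee\}$ be the support of $t_p$. The reflection $s$ in $p=0$ belongs to $W$, and
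\begin{equation}\label{eq:refl}
s\nu=\nu-|\kappa_p|\,p(\nu)\,\alpha^\vee.
\end{equation}

Finally, put $\cB=\bigcap_p\cB_p$. This is a normal domain, stable under $G$.

\subsection{Leading parts}\label{sec:lead}

Call $\nu$ \emph{dominant} if $\nu_{i,1}\geq\dots\geq\nu_{i,n_i}\geq0$ for all $i$. For such $\nu$, put $P_\nu=P^{\WW_\nu}$. This is a free $\Gamma$-module of finite rank, with a homogeneous basis in $\C[w]$. Given a monomial $\Xi$ in the Pfaffians, let $\Xi_\nu$ be obtained from it by deleting the variables $w_a$ with $\nu_a\neq0$. Then $P_\nu^J=(\Pf_J)_\nu P_\nu$ is the space of polynomials on which $\WW_\nu$ acts by $\sgn_J$. For $f\in P_\nu^J$, put
\[
[f]^J_\nu=\sum_{g\in\WW/\WW_\nu}\sgn_J(g)\,g(fm_\nu).
\]
Let $\Pi_\nu$ be the convex hull of $\WW\nu$, and let $\Pi_\nu^\circ=\Pi_\nu\setminus\WW\nu$. The latter set is convex, and consists of vectors shorter than $\nu$. We say that $F$ has \emph{leading part} $[f]_\nu^J$ if $F-[f]_\nu^J$ is supported in $\Pi^\circ_\nu$.

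\begin{lem}\label{lem:upper}
Let $H$ be $W$ or $G$, and let $F\in\cB^H$. The components of $F$ at the longest vectors of its support add up to a sum of terms $[f]^J_\nu$, with $f\in P_\nu^J$ and $\sgn_J|_H=1$.
\end{lem}

\begin{proof}
Let $\nu$ be a longest vector in the support. We claim that $\ord_p(F_\nu)\geq\kappa_p|p(\nu)|$ for all $p$. This holds by definition if $\kappa_p\geq0$.

Let $\kappa_p<0$. The ring $\cB_p$ is graded by $\Lambda/\Z\alpha^\vee$. The part of $F$ in the coset of $\nu$ is supported on the segment between $\nu$ and $s\nu$. By \eqref{eq:refl}, it is a unit of $\cT_p$ times a polynomial $\varphi(t_p)\in L[t_p]$ of degree at most $N=|\kappa_pp(\nu)|$. Since it lies in $\cB_p$, we have
\[
\varphi(1+p\zeta)\in P_{(p)}[\zeta,(1+p\zeta)^{-1}]\cap L[\zeta]=P_{(p)}[\zeta].
\]
Hence $p^N\varphi$ has coefficients in $P_{(p)}$, which proves the claim.

By \eqref{eq:ordm}, it follows that $F_\nu\in Pm_\nu$. It remains to decompose $(\bigoplus_\nu Pm_\nu)^H$ under the abelian group $\WW/H$.
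\end{proof}

The lemma lets us simplify $F$ by subtracting elements with the right leading parts and using induction on the norm. We call this \emph{peeling}. If $F$ is supported in a convex $\WW$-stable set, so are all the elements subtracted.

Leading parts are multiplicative in the following sense. Let $\nu\ne0$ be dominant, $K_k=K_k(\nu)$ and $\omega_k=e_{K_k}$. Using power sums, one sees that $P_\nu$ is spanned over $\Gamma$ by the products $f_1f_2\cdots$, with $f_k$ symmetric in $w_{K_k}$. Also $\Pi_\nu=\sum_k\Pi_{\omega_k}$, and each vertex of $\Pi_\nu$ decomposes uniquely. Hence a product of elements with leading parts
\begin{equation}\label{eq:prod}
[\Xi_\nu f_1]^J_{\omega_1},\quad[f_2]^\varnothing_{\omega_2},\quad[f_3]^\varnothing_{\omega_3},\quad\dots
\end{equation}
has leading part $[\Xi_\nu f_1f_2\cdots]^J_\nu$. Here $\Xi$ is any monomial with character $\sgn_J$.

\subsection{Restricted monopole operators}

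\begin{pro}\label{pro:R}
We have $R\subset\cB^G$. For every dominant $\nu$ and every $f\in P_\nu$, the ring $R$ contains an element with leading part $[f]^\varnothing_\nu$.
\end{pro}

\begin{proof}
First let $\kappa_p\geq0$. We check that $\ord_p(M_K)\geq\kappa_p|p(e_K)|$ for each $K\subset\hS$. This is clear for $p=w_a-z_{i,s}$ and for the unlisted primes. For $p=w_a-w_b$, let $\delta$ be the indicator function of $K$. Then
\[
\ord_p(M_K)=\kappa_p(|\delta_a-\delta_b|+|\delta_{\bar a}-\delta_{\bar b}|)\geq\kappa_p|p(e_K)|.
\]
Let $p=w_a$ with $a\in S_i$. If $i$ is odd and $o_i\in K$, then $M_K=0$. Otherwise, let $l$ be the number of odd $j\sim i$ with $o_j\in K$. Each such $x_{o_j}$ is divisible by $w_a$. Therefore
\begin{equation}\label{eq:three}
\ord_p(M_K)\geq l,\quad\kappa_p,\quad2\kappa_p+2-l\qquad\text{for}\quad|K\cap\{a,\bar a\}|=0,\ 1,\ 2,
\end{equation}
respectively. This suffices, since $l\le2k_i+2\le2\kappa_p+2$.

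Now let $\kappa_p<0$. We claim that $\sum_{c\in\hS_i}w_c^kx_c\in\cB_p$ for all $i$ and $k$. If $\kappa_p=-1$, the terms with poles come in pairs
\[
w_a^kx_a+w_b^kx_b=(w_a^k-w_b^k)x_a+w_b^kx_b(1+x_a/x_b),\qquad b=sa,
\]
and these lie in $\cB_p$. If $\kappa_p=-2$, then \eqref{eq:cong} gives, modulo $\cT_p$,
\[
x_a+x_{o_i}+x_{\bar a}\equiv-\hf x_{o_i}t_p^{-1}(t_p-1)^2,\qquad w_a(x_a-x_{\bar a})\equiv-\hf px_{o_i}(t_p-t_p^{-1}).
\]
Since $\ord_p(x_{o_i})=-2$, both lie in $\cB_p$. There are no poles for $k\geq2$, and the claim follows.

Thus the polynomial $y_i(u)=\sum_{a\in\hS_i}x_a\prod_{b\in\hS_i\setminus\{a\}}(u-w_b)$ has coefficients in $\cB_p$. Up to a sign depending only on the $r_i$,
\[
M_K=\prod_i\prod_{a\in K\cap\hS_i}\frac{y_i(w_a)}{\prod_{b\in\hS_i\setminus K}(w_a-w_b)}\cdot\prod_{a<b\text{ in }K,\ c_{ab}=-1}(w_a-w_b)^{-1}.
\]
Multiply \eqref{eq:FMO} by the product of all $w_a-w_b$ with $a<b$ in $\hS$ and $c_{ab}=-1$. This product is a unit of $P_{(p)}$. Regard the $w_a$ $(a\in\hS)$ and the coefficients of the $y_i$ as independent variables. The result is symmetric, with at most simple poles on the diagonals, so it is a polynomial. Hence \eqref{eq:FMO} lies in $\cB_p$.

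For the second statement, take $r_i\le n_i$ and $\omega=\sum_i(e_{i,1}+\dots+e_{i,r_i})$. In \eqref{eq:FMO} we have $e_K\in\Pi_\omega^\circ$, unless $K\subset S$ and $K\cap\bar K=\varnothing$. So \eqref{eq:FMO} has leading part $[f]^\varnothing_\omega$. Now apply \eqref{eq:prod}.
\end{proof}

\section{The monopole basis}\label{sec:basis}

\subsection{Symbols}

\begin{pro}\label{pro:symb}
In the generic case, $\gr\cA\subset\cB^W$.
\end{pro}

\begin{proof}
Fix $p$. Let $O$ be the ring of fractions $f/g$, with $f,g\in P$ and $p\nmid\sigma(g)$. It is stable under shifts, and its symbols lie in $P_{(p)}$.

Suppose that $\kappa_p\geq0$. The denominators of $\xi_{o_i}$ and of \eqref{eq:gauge} are units of $O$, so $\cA\subset\bigoplus OT^\nu$ in every gauge. The multiset $\mathsf M$ contains $2\kappa_p$ copies of $p$. If $\mathsf N$ contains all of them, then $\ord_p\sigma(T^\nu)=-\kappa_pp(\nu)$. If it contains none, then $\ord_p\sigma(T^\nu)=\kappa_pp(\nu)$. These two gauges give the two inequalities defining $\cB_p$.

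Suppose that $\kappa_p<0$. As we are in the generic case, no $\chi\in\mathsf M$ satisfies $s\chi=-\chi$. So there is an $s$-stable polarization. We work in its gauge, with $\epsilon_{sc}=\epsilon_c$ for all $c$. The natural action of $\cD$ on $L$ is then $s$-equivariant. If $p=w_a$ and $\kappa_p=-2$, restricting \eqref{eq:xi2} to $u_a=0$ gives $(\epsilon_aN_a)^2|_{u_a=0}=\pi_i^2$. In that case we choose the sign of $\epsilon_a$ so that
\begin{equation}\label{eq:sign}
\epsilon_aN_a|_{u_a=0}=\pi_i.
\end{equation}
All the $\sigma(T^\nu)$ are units of $\cT_p$. The element $t=\sigma(T^{\alpha^\vee})$ has degree zero, because $s$ inverts it. Moreover, $t\equiv t_p$ modulo $p\cT_p$. This follows from $s$-equivariance if $\kappa_p=-1$, and from \eqref{eq:sign} if $\kappa_p=-2$.

Grade $\cD$ by $\Lambda/\Z\alpha^\vee$. We claim that each graded part of each $A_{j,k}$ preserves $O^s$. Applied to $\varphi\in O^s$, it gives an $s$-invariant element of $p^{-1}O$ if $\kappa_p=-1$, and of $(pu_au_{\bar a})^{-1}O$ if $\kappa_p=-2$. An $s$-invariant function cannot have a simple pole along $p$. A pole along $u_a$ can only come from the terms $\xi_a+\xi_{o_i}$ of $A_{i,0}$. On $u_a=0$ we have $\tau_{e_a}\varphi=\varphi$, so the residue equals
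\[
\varphi\cdot(\pi_i-\epsilon_aN_a)\textstyle\prod_{b\in S_i\setminus\{a,\bar a\}}u_b^{-1},
\]
which vanishes by \eqref{eq:sign}. By symmetry there is no pole along $u_{\bar a}$. This proves the claim. Since $P^W\subset O^s$, each graded part of each $E\in\cA$ preserves $O^s$.

Write such a part as $\sum_{k\geq0}f_kT^{\beta_k}$, with $\beta_k=\beta_0+k\alpha^\vee$. Write the corresponding part of $\sigma(E)$ as $\sigma(T^{\beta_0})\sum_kf'_kt^k$. Commute the operator with $p^2$ a total of $n$ times, and apply it to $1$. We get
\[
\textstyle\sum_kf_k\cdot\big(2p(\beta_k)\,p+p(\beta_k)^2\big)^n\in O.
\]
The terms of top degree give $p^n\sum_kp(\beta_k)^nf'_k\in P_{(p)}$ for all $n\geq0$. Since $p(\beta_k)$ is a nonconstant affine function of $k$, we obtain $p^n\sum_k\binom knf'_k\in P_{(p)}$. Hence
\[
\sum_kf'_kt^k=\sum_n\Big(p^n\sum_k\binom knf'_k\Big)\Big(\frac{t-1}p\Big)^n\in\cB_p.\qedhere
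\]
\end{proof}

\subsection{Prescribing the leading part}

Let $K=\{a_1<\dots<a_m\}\subset S$, with $K\cap\bar K=\varnothing$. Put
\[
\mathbf M_K=\prod_{k<l}\phi_{a_ka_l}\cdot\xi_{a_1}\cdots\xi_{a_m},\qquad
\phi_{ab}=\begin{cases}(w_a-w_b)(w_a-w_b+1)&c_{ab}=2,\\(w_a-w_b+\hf)^{-1}&c_{ab}=-1,\\1&c_{ab}=0.\end{cases}
\]
By \eqref{eq:xi1}, any other enumeration of $K$ gives the same element, up to a sign which depends only on the sequence of nodes. Put $\mathbf m_\nu=\mathbf M_{K_1(\nu)}\mathbf M_{K_2(\nu)}\cdots$. Then $\sigma(\mathbf m_\nu)=m_\nu$ and $g(\mathbf m_\nu)=\mathbf m_{g\nu}$.

Define $\langle f\rangle^J_\nu\in\cD$, and leading parts in $\cD$, as in \S\ref{sec:lead} with $\mathbf m_\nu$ in place of $m_\nu$. The rule \eqref{eq:prod} remains valid, except that in the product all the arguments of $f_k$ are shifted by $k-1$.

\begin{pro}\label{pro:lower}
Let $\Xi=\prod_j\Pf_j^{\rho_j}$ have character $\sgn_J$. For every dominant $\nu$ and every $f\in\Xi_\nu P_\nu$, the span $Y\Xi Y$ contains an element with leading part $\langle f\rangle_\nu^J$.
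\end{pro}

\begin{proof}
By \eqref{eq:prod}, we may assume that $\nu=e_K$ with $K=K_1(\nu)$, and that $f=\Xi_\nu f_1$ with $f_1$ symmetric in $w_K$. Put $\rho_j=0$ for $j\notin\I_D$.

Choose an enumeration $c_1,\dots,c_m$ of $K$, with $c_k\in S_{i_k}$, and an integer $0\le h\le m$. Define a linear map $E\colon\C[y_1,\dots,y_m]\to Y\Xi Y$ by
\[
y_1^{r_1}\cdots y_m^{r_m}\mapsto A_{i_1,r_1}\cdots A_{i_h,r_h}\,\Xi\,A_{i_{h+1},r_{h+1}}\cdots A_{i_m,r_m}.
\]
By \eqref{eq:Phi},
\[
E(F)=\sum_{a_k\in\hS_{i_k}}F(\tilde u_1,\dots,\tilde u_m)\,\xi_{a_1}\cdots\xi_{a_h}\,\Xi\,\xi_{a_{h+1}}\cdots\xi_{a_m},
\]
where $\tilde u_k$ is $u_{a_k}$ shifted by $e_{a_1}+\dots+e_{a_{k-1}}$. Take
\[
F=F'\textstyle\prod_{k<l,\ i_k=i_l}(y_k-y_l)(y_k-y_l+1).
\]
Suppose that the $a$-th coordinate of $\sum_ke_{a_k}$ is at least $2$. Then this coordinate of the partial sums moves from $0$ to $1$ at some step $k$, and from $1$ to $2$ at a later step $l$. So $\tilde u_l=\tilde u_k+1$, and the term vanishes. Hence $E(F)$ is supported in $\Pi_\nu$.

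The components of $E(F)$ on $\WW\nu$ come from enumerations of the sets $gK$. They do not involve the $\xi_{o_i}$, so their sum transforms under $\WW$ by $\sgn_J$. Put $y_k=u_{c_k}$, and let $\mathfrak S$ be the group of node-preserving permutations of $K$. The component at $\nu$ is
\[
\textstyle\pm\big(\sum_{g\in\mathfrak S}g(F'\Omega)\big)\,\Xi_\nu\mathbf M_K,
\]
where
\[
\Omega=\prod_{k<l,\ i_k\sim i_l}(y_k-y_l+\hf)\prod_{k\le h}(y_k+\hf)^{\rho_{i_k}}\prod_{k>h}(y_k-\hf)^{\rho_{i_k}}.
\]
As $F'$, $h$ and the enumeration vary, the sums $\sum_gg(F'\Omega)$ span an ideal of the ring of symmetric polynomials. It suffices to show that this ideal has no zeros.

Given a point of $\C^K$, enumerate $K$ so that the real parts of the $y_k$ weakly decrease. Let $h$ be the number of nonnegative ones. Then $\Omega\neq0$ at this point. Choose $F'$ equal to $1$ there and to $0$ on the rest of its $\mathfrak S$-orbit. Then $\sum_gg(F'\Omega)$ does not vanish at the point.
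\end{proof}

\subsection{The basis theorem}

\begin{thm}\label{thm:basis}
In both the generic and the special case, $\gr\cA=\cB^W$, and this ring is a finite $R$-module. For each homogeneous $f\in P^J_\nu$, there is an element $E^J_\nu(f)\in\cA$ with leading part $\langle f\rangle^J_\nu$ and of the same degree as $\langle f\rangle^J_\nu$. As $(\nu,J)$ varies and $f$ runs over a homogeneous $\Gamma$-basis of $P_\nu^J$, these elements form a basis of the left $\Gamma$-module $\cA$, and their symbols form a basis of $\cB^W$.
\end{thm}

\begin{proof}
Consider the generic case first. We construct the $E_\nu^J(f)$ by induction on the norm of $\nu$. By Proposition \ref{pro:lower}, with $\Xi=\Pf_J$, some $E\in\cA$ has the required leading part. If its degree is too large, then $\sigma(E)$ is supported in $\Pi_\nu^\circ$, and it lies in $\cB^W$ by Proposition \ref{pro:symb}. By peeling and induction, it is the symbol of an element $E'\in\cA$ supported in $\Pi_\nu^\circ$. Then $E-E'$ has the same leading part and smaller degree. After finitely many steps we obtain $E^J_\nu(f)$.

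The symbol of $E^J_\nu(f)$ has leading part $[f]_\nu^J$. So the symbols in the statement are linearly independent, and they span $\cB^W$ by peeling. In particular, $\gr\cA=\cB^W$.

Let $E\in\cA$ be supported in a ball centred at $0$. We can lower its degree by subtracting a $\Gamma$-combination of the $E_\nu^J(f)$ supported in the same ball. By Lemma \ref{lem:upper}, the degrees of nonzero elements of $\cA$ with such support are bounded below by the minimum of $\Delta$ on the ball. So the process ends, and the $E_\nu^J(f)$ form a basis of $\cA$.

By \eqref{eq:prod}, Proposition \ref{pro:R} and peeling, the $R$-module $\cB^W$ is generated by the finitely many basis elements with $K_2(\nu)=\varnothing$.

We now specialize. The generic algebra $\cA$ lies in the subring $\bigoplus_\nu\C(w)[z]\,\mathbf m_\nu$. Setting $z=0$ is a homomorphism on this subring, and does not increase degrees. It maps the generic $\cA$ onto the special one. For $f\in\C[w]$, it preserves the leading part and the degree of $E^J_\nu(f)$, and so commutes with taking its symbol. The specialized symbols are still linearly independent. Hence the specialized elements form a basis of $\cA$, and their symbols form a basis of $\gr\cA$.

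Specializing equations of integral dependence, we see that these symbols are integral over $R$. Since $R\subset\cB$ and $\cB$ is integrally closed in $\cT$, they lie in $\cB^W$. By peeling, they span it. Finiteness over $R$ follows as before.
\end{proof}

\subsection{Proof of the normalization theorem}

From now on we work in the special case.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The ring $\cB^G$ is normal, and it is integral over $R=\C[\oC]$ by Theorem \ref{thm:basis}. We must show that it lies in $\Frac R$.

The ring $R$ contains $\Gamma$ and the sums $\sum_{a\in\hS_i}w_a^kx_a$. By Vandermonde inversion, $\Frac\cT$ is the compositum of $L$ and $\Frac R$. So it is Galois over $\Frac R$, and the Galois group embeds into $\WW$. An element $g$ of this group fixes the sums above. It therefore sends $x_a$ to $x_{ga}$ and fixes each $x_{o_i}$, so $g\in G$. Since $R\subset\cT^G$, we conclude that $\Frac R=(\Frac\cT)^G$.

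Finally, average over $G$ those basis elements of $\cB^W$ for which $\sgn_J|_G=1$. This does not change their leading parts. By peeling, we obtain a $\Gamma$-basis of $\cB^G$. Hence $\cB^G\cong(\bigoplus_\nu Pm_\nu)^G\cong\bigoplus_{\nu\in\Lambda/G}P^{G_\nu}m_\nu$ as graded $\Gamma$-modules.
\end{proof}

\section{Removing the Pfaffians}\label{sec:pf}

It remains to show that $Y=\cA^G$. Leading parts give this only up to multiplication by squares of Pfaffians. To cancel these factors, we shift a point away from their zero locus and then shift it back.

\subsection{Moving to a regular point}

Let $\mathfrak t=\Lambda\otimes\C$.

\begin{lem}\label{lem:out}
Let $0\neq f\in\Gamma$ and $\eta\in\mathfrak t$. There is an $E\in Y$ such that, for every $N\geq0$, the span $Yf^NE\,\Gamma$ contains an element $\gamma\in\Gamma$ with $\gamma(\eta)\ne0$.
\end{lem}

\begin{proof}
We may assume that $\operatorname{Re}\eta$ is dominant. Consider the real arrangement of all the hyperplanes $w_a=w_b$, with $a\neq b$ in $S$. Choose a chamber in the dominant cone whose closure contains $\operatorname{Re}\eta$. Its lattice points are Zariski dense, so one of them, $\nu$, satisfies $f(\eta+\nu)\ne0$. Both $\nu$ and $\eta+\nu$ have trivial stabilizer in $\WW$. By Proposition \ref{pro:lower}, there is an $E\in Y$ with leading part $\sum_{g\in\WW}\mathbf m_{g\nu}$.

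\emph{Step 1.} Put $\psi=\tau_\nu(f^N)\,\mathbf m_\nu\mathbf m_{-\nu}\in L$. We claim that $1/\psi$ is regular at $\eta$.

In any gauge, each $\phi_{ab}$ in the definition of $\mathbf M_K$ cancels against factors of \eqref{eq:gauge}. What remains is
\[
\mathbf M_K=\frac1{\text{polynomial}}\prod_{\chi\in\mathsf N}\ \prod_{0\le k<\chi(e_K)}(\chi+k+\hf)\cdot T^{e_K}.
\]
Take $\mathsf N=\{\chi\in\mathsf M\mid\chi(\nu)>0\}$. These forms are nonnegative on each $e_{K_k(\nu)}$, and on $\operatorname{Re}\eta$. So the numerator of $\mathbf m_{-\nu}$ is constant, and that of $\mathbf m_\nu$ is a product of factors $\chi+k+\hf$, with $\chi\in\mathsf N$ and $k\geq0$. Each factor has positive real part at $\eta$. This proves the claim.

\emph{Step 2.} For $\beta,\beta'\in\Pi_\nu\cap\Lambda$, let $Z_{\beta,\beta'}$ be the image of the finite map
\[
\mathfrak t\to(\mathfrak t/\WW)^3,\qquad w\mapsto(w,\ w+\beta,\ w+\beta-\beta').
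\]
Let $\mathbf y$ be the class of $(\eta,\eta+\nu,\eta)$. We claim that $w$ maps to $\mathbf y$ only if $(w,\beta,\beta')$ is $\WW$-conjugate to $(\eta,\nu,\nu)$.

After conjugating, we have $w+\beta=\eta+\nu$. Then $\eta+\nu-\beta=g\eta$ for some $g\in\WW$, so
\[
(\operatorname{Re}\eta-g\operatorname{Re}\eta,\ \nu)+(\nu-\beta,\ \nu)=0.
\]
Both terms are nonnegative, and the second vanishes only if $\beta=\nu$. The same argument gives $\beta'=\nu$, proving the claim.

\emph{Step 3.} Consider the linear map $\Gamma^{\otimes3}\to Yf^NE\,\Gamma$ given by
\[
\gamma_1\otimes\gamma_2\otimes\gamma_3\mapsto\gamma_1E\gamma_2f^NE\gamma_3.
\]
It sends $F$ to
\[
\gamma=\sum_{\beta,\beta'}F(w,w+\beta,w+\beta-\beta')\,\tau_\beta(f^N)\,E_\beta E_{-\beta'}.
\]
Put $F^\flat(w)=F(w,w+\nu,w)$. We choose $F$ so that:
\begin{itemize}
\item $F$ vanishes on $Z_{\beta,\beta'}$, unless $\beta=\beta'\in\WW\nu$;
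\item $F^\flat$ vanishes to high order at the points of $\WW\eta\setminus\{\eta\}$;
\item $F^\flat$ agrees with $1/\psi$ to high order at $\eta$.
\end{itemize}
By Step 2, the first two conditions concern a closed set which misses $\mathbf y$. The third can be met by prescribing a jet of $F$ at $\mathbf y$, by Step 1 and because $\mathfrak t\to\mathfrak t/\WW$ is \'etale at $\eta+\nu$. So such an $F$ exists.

Now $\gamma=\sum_{g\in\WW}g(F^\flat\psi)$. This is a $\WW$-invariant element of $Y\cap L$, so it lies in $\Gamma$ by Theorem \ref{thm:basis}. Approaching $\eta$ along a generic line, we find that $\gamma(\eta)=|\WW_\eta|\ne0$.
\end{proof}

\subsection{Proof of the quantization theorem}

\begin{pro}\label{pro:Y}
We have $Y=\cA^G$.
\end{pro}

\begin{proof}
Put $\wp=\prod_{j\in\I_D}\Pf_j^2\in\Gamma$. We first show that each $X\in\cA^G$ satisfies $\wp^NX\in Y$ for some $N$.

By Theorem \ref{thm:basis}, the components of $X$ at the longest vectors of its support add up to a sum of terms $\langle f\rangle_\nu^J$, with $\sgn_J|_G=1$. By the definition of $G$, such a character is that of a product $\Xi$ of distinct nonzero $\pi_i$. By \eqref{eq:pi}, $\Xi\in Y$. Each Pfaffian occurs in $\Xi$ at most three times, so $\wp P_\nu^J\subset\Xi_\nu P_\nu$. By Proposition \ref{pro:lower}, $\wp\langle f\rangle^J_\nu$ is the leading part of an element of $Y$. Subtracting these elements from $\wp X$, and using induction on the norm, gives the assertion.

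Now fix $X\in\cA^G$ and $\eta\in\mathfrak t$. Let $E$ be as in Lemma \ref{lem:out}, for $f=\wp$. The left $\Gamma$-module $\Gamma E\,\Gamma\subset\sum_\beta PE_\beta$ is finitely generated. By the first part of the proof, there is an $N$ with $\wp^NE\,\Gamma X\subset Y$. The lemma then gives a $\gamma\in\Gamma$ with $\gamma X\in Y$ and $\gamma(\eta)\neq0$. So the ideal $\{\gamma\in\Gamma\mid\gamma X\in Y\}$ has no zeros, and $X\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Taking invariants of a finite group commutes with $\gr$. By Proposition \ref{pro:Y} and Theorem \ref{thm:basis}, we get $\gr Y=\cB^G$, which is the normalization by Theorem \ref{thm:A}. The $G$-averages of the basis elements $E_\nu^J(f)$ with $\sgn_J|_G=1$ form a $\Gamma$-basis of $Y$.

Let $X\ne0$ belong to a two-sided ideal $\mathcal I$ of $Y$. The span $LY$ is stable under right multiplication by $\Gamma$, which separates the shifts. So it contains the components of its elements, and it equals $\cD$ by Proposition \ref{pro:lower}. Hence $(X'X)_0\neq0$ for some $X'\in Y$.

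Choose $F\in\Gamma^{\otimes2}$ such that $F(w,w)\neq0$, but $F(w,w+\beta)=0$ for all nonzero $\beta$ in the support of $X'X$. Acting with $F$ on both sides of $X'X$ gives a nonzero element of $\mathcal I\cap P^G$. Since $P^G\subset Y$ is integral over $\Gamma$, the ideal $\mathcal I\cap\Gamma$ is nonzero. By Lemma \ref{lem:out} it has no zeros, so $\mathcal I=Y$.
\end{proof}

\subsection{Normality and a counterexample}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The first assertion is immediate from Theorem \ref{thm:B}.

(1) The degree of $M_K$ in \eqref{eq:FMO} is $\hf\sum_ir_i\mu_i+\hf\sum_{i,j}c_{ij}r_ir_j\geq0$. So $\gr Y=R$ is nonnegatively graded. Since $\gr\Phi$ maps onto $\gr Y$, induction on the degree shows that the filtrations agree.

(2) The second map in \eqref{eq:maps} is not surjective, so the filtrations differ. If the first map were injective, every nonzero element would have the same degree in both filtrations.

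(3) Here all the $\pi_i$ vanish, so $G=\WW$. Only $J=\varnothing$ occurs in Lemma \ref{lem:upper} for $H=G$. Proposition \ref{pro:R} and peeling give $R=\cB^G$.

(4) In Bourbaki's labelling, $(v_i)=(2,1,2,1,1)$ and $(\ell_i)=(1,0,1,0,0)$. We have $S_1=\{a,\bar a\}$ and $S_3=\{b,\bar b\}$, with $k_1=0$ and $k_3=1$. Up to scalars, $\pi_2=w_aw_b$ and $\pi_4=\pi_5=w_b$. So $G$ is trivial. All the $\kappa_p$ are nonnegative, and the normalization is
\[
\cB=\C[w_a,x_a^{\pm1}]\otimes\C[w_b,x_b,x_{\bar b}]/(4x_bx_{\bar b}-w_b^2).
\]
Let $\mathfrak m=(w_b,x_b,x_{\bar b})$. If $o_2\in K$, then \eqref{eq:three}, with $p=w_b$, $\kappa_p=1$ and $1\le l\le3$, shows that $M_K\in\mathfrak m$. The other terms of \eqref{eq:FMO} are permuted by the involution $a\leftrightarrow\bar a$. So this involution fixes the image of $R$ in $\cB/\mathfrak m$ pointwise. Hence $w_a\notin R$, and $R$ is not normal.
\end{proof}

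\begin{rem}
In this example, one can check by hand that $w_a\in Y$. The algebra $Y$ contains $w_b$ and $w_aw_b$, by \eqref{eq:pi}. Commuting $A_{3,0}$ with $w_b$ shows that it contains $\xi_b$ and $\xi_{\bar b}$. It therefore contains
\[
4[\xi_b,w_aw_b]\,\xi_{\bar b}-w_aw_b(w_b+1)=\tfrac14w_a.
\]
The terms of top degree cancel, which is why $\gr\Phi$ does not see this element.
\end{rem}

\begin{rem}
The conjecture also fails in type $\mathsf A$ with $\mu=0$. By \cite[Theorem D]{LWW2}, the closure of the nilpotent orbit of Jordan type $(3,2,2)$ in $\mathfrak{so}_7$ is an irreducible $\imath$slice, with $(v_i)=(2,3,4,3,2,1)$. It is not normal \cite{KP}, so Corollary \ref{cor:C}(2) applies.
\end{rem}

\end{document}
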